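\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}

\begin{document}

\title{On the complexity of rational resolution graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevens showed that the graph of a rational surface singularity of
multiplicity $m\geq3$ has complexity at most $m-2$.
We prove this by computing the genus of a single cycle.
No classification is used.
We also derive, without tables, his bound of six for the
multiplicity of a unique non-$(-2)$-curve in the fundamental cycle.
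\end{abstract}

\maketitle

\section*{Introduction}
The minimal resolution graph of a rational surface singularity is a
tree. Fixing the multiplicity $m$ does not bound the size of this
tree, but it does bound its branching. L\^e and Tosun \cite{lt} found
that for $m\geq3$ at most $m-2$ vertices have valency three or more.
In his work on the classification of rational graphs, Stevens
\cite[Theorem 3.2]{st} showed that the same bound holds when a vertex
of valency $v$ is counted $v-2$ times, and that graphs with reduced
fundamental cycle attain it. A short proof of this theorem is the
purpose of the present note.

The simplest earlier proof known to us is that of Stevens. It starts
from the tables of rational double point (RDP) configurations, due to
R\"ohr \cite{ro} and Gustavsen \cite{gu}, and from a lemma of L\^e
and Tosun on changing vertex weights. The graph is then modified in
two rounds, to make the fundamental cycle first almost reduced and
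then reduced, and the multiplicity is controlled at each step.

We leave the graph as it is and look at the cycle with coefficient
one at the ends and two elsewhere. If its genus is negative, the
bound follows from adjunction. If its genus is zero, the cycle lies
below the fundamental cycle, and the bound follows again. The only
input is Artin's numerical description of rationality. The same cycle
was used by Wahl \cite[Section 4]{wa} for another purpose, the
computation of the second plurigenus.

The rest of the note is not needed for this proof. It concerns another
general result of \cite{st}: if all vertices but one have weight
$-2$, the remaining one has multiplicity at most six in the
fundamental cycle. Here we keep the strategy of Stevens and replace
his tables by a formula. We do not rederive the explicit lists of
\cite[Sections 7 and 8]{st}.

Section \ref{rat} collects the facts we need on rational graphs.
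The theorem on complexity is proved in Section \ref{com}.
Section \ref{rdp} describes RDP-configurations and their
multiplicities, and the last section contains the bound six.

\section{Rational graphs}\label{rat}
Everything in this section is classical. The reference is
Artin \cite{ar}.

Consider the minimal resolution of a rational surface singularity.
The exceptional curves $E_i$ are smooth and rational, they meet
transversally, and their dual graph $\Gamma$ is a tree. Its vertices,
also written $E_i$, have weights $E_i^2=-b_i\leq-2$. A weighted tree
arising in this way is a \textit{rational graph}. We write $v_i$ for
the valency of $E_i$ and call $E_i$ an \textit{end} if $v_i=1$.

A \textit{cycle} is an integral combination of the $E_i$. Cycles are
ordered coefficientwise, and $A>0$ means $A\geq0$, $A\neq0$. We put
$E=\sum E_i$. By adjunction the canonical class satisfies
$K\cdot E_i=b_i-2\geq0$, so
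\begin{equation}\label{mono}
A\leq B\quad\text{implies}\quad K\cdot A\leq K\cdot B\;.
\end{equation}
For the genus $p_a(A)=1+\frac12A\cdot(A+K)$ one has
\begin{equation}\label{genus}
p_a(A+B)=p_a(A)+p_a(B)+A\cdot B-1\;.
\end{equation}
Adding one vertex at a time, one sees that the sum of the vertices of
a non-empty subtree has genus zero.

\begin{defn}
The \textit{fundamental cycle} $Z=\sum z_iE_i$ is the smallest cycle
$Z>0$ with $Z\cdot E_i\leq0$ for all $i$. The \textit{degree} of the
graph is $m=-Z^2$.
\end{defn}

As $\Gamma$ is connected, $Z\geq E$. If $Z=E$, the fundamental cycle
is called \textit{reduced}.

\begin{theorem}[Artin]\label{artin}
On a rational graph $p_a(A)\leq0$ for every cycle $A>0$, and
$p_a(Z)=0$. The degree is the multiplicity of the singularity.
\end{theorem}

In particular $K\cdot Z=m-2$. Conversely, a negative definite tree
with all $b_i\geq2$ and $p_a(Z)=0$ is a rational graph \cite{ar,gr}.

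\section{Complexity}\label{com}
A vertex of valency at least three is a \textit{rupture point}.
L\^e and Tosun count these vertices, and Stevens counts them with
weights.

\begin{defn}[\cite{st}]
The \textit{complexity} of a tree is $c=\sum_{v_i\geq3}(v_i-2)$.
\end{defn}

\begin{theorem}[Stevens]\label{main}
A rational graph of degree $m\geq3$ has complexity $c\leq m-2$.
\end{theorem}

For rational double points the next lemma says that $Z$ is the
highest root. The general case is also known, compare the properties
of chain-connected curves in \cite{ko}. We include the proof.

\begin{lemma}\label{root}
On a rational graph, a cycle $D>0$ of genus zero satisfies $D\leq Z$.
\end{lemma}

\begin{proof}
Let $A>0$ be the coefficientwise minimum of $D$ and $Z$, and put
$B=D-A$. The non-negative cycles $B$ and $Z-A$ have no common
component, so $A\cdot B\leq Z\cdot B\leq0$. If $B\neq0$, then
\eqref{genus} and Theorem \ref{artin} give $p_a(D)\leq-1$.
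\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $c>0$. Deleting the ends of $\Gamma$ leaves a
non-empty subtree. Let $E'$ be the sum of its vertices. As
$(K+E)\cdot E_i=v_i-2$ and $p_a(E)=p_a(E')=0$, we have
\begin{equation}\label{key}
c=(K+E)\cdot E'=K\cdot E'+1+p_a(E+E')\;.
\end{equation}
If $p_a(E+E')<0$, then $c\leq K\cdot E'\leq K\cdot Z=m-2$ by
\eqref{mono}. Otherwise the genus is zero, and $E+E'\leq Z$ by the
lemma. Since $K\cdot Z=m-2>0$, some $b_i$ exceeds two, so
$K\cdot E\geq1$. Therefore
\[
c=K\cdot E'+1\leq K\cdot(E'+E)\leq K\cdot Z=m-2\;.\qedhere
\]
\end{proof}

The reduction steps of Stevens also show that the tree can be given
new weights, for which the fundamental cycle is reduced and the degree
is no larger. This now comes out as a consequence.

\begin{cor}
Let $m\geq3$. A tree underlies a rational graph of degree $m$ if and
only if $c\leq m-2$. The weights can then be chosen so that the
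fundamental cycle is reduced.
\end{cor}

\begin{proof}
Necessity is the theorem. If $c\leq m-2$, choose
$b_i\geq\max(v_i,2)$ with $\sum(b_i-2)=m-2$. For $A=\sum a_iE_i$ we
have
\[
-A^2=\sum_i(b_i-v_i)a_i^2+\sum_{\text{edges }ij}(a_i-a_j)^2\;.
\]
This is positive for $A\neq0$, because the tree is connected and has
a vertex with $v_i\leq1$. As $E\cdot E_i=v_i-b_i\leq0$, the
fundamental cycle is $E$. It has genus zero, and the degree is
$K\cdot E+2=m$.
\end{proof}

\begin{remark}
A tree with more than one vertex has $c+2$ ends. So the theorem says
that a rational graph of degree $m\geq3$ has at most $m$ ends. This
fails for the double points of type $\tD$ and $\tE$, where
$K\cdot E=0$.
\end{remark}

\begin{remark}
Formula \eqref{key} also gives $c\leq1+\sum(b_i-2)$, in which the
$z_i$ do not appear. The underlying inequality $E\cdot E'\leq1$ is
the analogue, for a subtree, of Spivakovsky's inequality
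$v_i\leq b_i+1$ \cite{sp}. The graph of Karras shown in
\cite[Section 1]{st} has five $(-3)$'s, all other weights $-2$, and
complexity six. It attains this bound, whereas $m-2=35$.
\end{remark}

\section{RDP-configurations}\label{rdp}
An \textit{RDP-configuration} $\Delta$ on a rational graph is a
connected component of the subgraph of $(-2)$-vertices. It is a Dynkin
diagram of type $\tA$, $\tD$ or $\tE$. The non-$(-2)$'s adjacent to it
are said to be \textit{attached} to it.

The cycles on $\Delta$ form the root lattice $Q$. For
$E_p\in\Delta$ let $\omega_p$ be the rational cycle on $\Delta$ with
$\omega_p\cdot E_i=-\delta_{pi}$ for all $E_i\in\Delta$. Its
coefficients are positive. The $\omega_p$ generate the weight lattice
$P$, and their non-negative integral combinations are the
\textit{dominant} weights. We call $E_p$ and $\omega_p$
\textit{minuscule} if the highest root $Z_\Delta$ has coefficient one
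at $E_p$, and we also count the weight $0$ as minuscule. Every class
in $P/Q$ contains exactly one minuscule weight, which is the smallest
dominant weight of the class \cite{bo,ste}.

The possible configurations were listed in \cite{ro,gu}, see also
\cite[Theorem 2.2]{st}. They are subject to the following restrictions.

\begin{prop}\label{shape}
Curves are attached to $\Delta$ only at minuscule vertices, and there
are at most three of them. If there are two, then either $\Delta$ is
of type $\tA$ and some end of $\Delta$ carries a curve, or $\Delta$ is
of type $\tD$ and the curves sit at the ends of two different arms,
one of maximal length. If there are three, then $\Delta$ is of type
$\tA$ and both its ends carry a curve. (The vertex of $\tA_1$ counts
as both ends.)
\end{prop}

\begin{proof}
An attached curve $F$ has $F\cdot Z_\Delta\leq1$ by \eqref{genus} and
Theorem \ref{artin}, so it meets a minuscule vertex.

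The genus of a cycle does not depend on the weights at vertices where
its coefficient is one. Hence $\Gamma$ has no subtree in the shape of
an extended Dynkin diagram with weight $-2$ wherever the null root has
coefficient greater than one, for the null root would have genus one.
The diagrams $\widetilde\tD_n$ show that $\Delta$ contains at most one
rupture point of $\Gamma$, and that its valency is three. This settles
type $\tA$. For the other types it shows that the curves meet distinct
minuscule vertices. Now $\widetilde\tE_7$ excludes two curves on
$\tE_6$, while $\widetilde\tE_6$ excludes three on $\tD_4$, and one on
each short arm of $\tD_n$ for $n\geq5$. Finally, $\tE_7$ has one
minuscule vertex and $\tE_8$ has none.
\end{proof}

Let $F_1,\dots,F_t$ be the attached curves, with $F_j$ meeting
$E_{p_j}$. For non-negative integers $a=(a_1,\dots,a_t)$ put
\[
Y(a)=\sum a_j\omega_{p_j}+\lambda\;,
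\]
where $\lambda$ is the minuscule weight which makes the sum integral.
Minimal cycles of the kind in the next statement are a standard tool,
see \cite{ne} and \cite[Section 5]{st}.

\begin{prop}\label{mult}
The cycle $Y(a)$ is the smallest cycle $Y$ on $\Delta$ with
$(Y+\sum a_jF_j)\cdot E_i\leq0$ for all $E_i\in\Delta$. If the $a_j$
are the multiplicities of the $F_j$ in $Z$, then $Y(a)$ is the part of
$Z$ on $\Delta$.
\end{prop}

\begin{proof}
The inequalities say that $Y-\sum a_j\omega_{p_j}$ is dominant. Its
class in $P/Q$ does not depend on $Y$, and the first claim follows.
In particular the part of $Z$ on $\Delta$ is at least $Y(a)$.
Replacing it by $Y(a)$ does not increase the intersection number with
any vertex outside $\Delta$, so the two agree by minimality of $Z$.
\end{proof}

\begin{example}
Number the vertices of $\tA_{N-1}$ along the chain. Then $\omega_p$
has $i$-th coefficient $\min(i,p)-ip/N$, and the minuscule weights are
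$\omega_0=0,\omega_1,\dots,\omega_{N-1}$. Write $\sum a_jp_j+r=qN$
with $0\leq r<N$. Then $\lambda=\omega_r$, and the $i$-th coefficient
of $Y(a)$ is
\begin{equation}\label{typeA}
\sum a_j\min(i,p_j)+\min(i,r)-qi\;.
\end{equation}
\end{example}

\section{One non-$(-2)$-curve}
In this section $\Gamma$ is a rational graph with exactly one
non-$(-2)$-vertex $E_0$. Every RDP-configuration $\Delta$ is then
attached to $E_0$ alone, and gives cycles $Y_\Delta(s)$, $s\geq0$. As
in \cite{st} we consider its \textit{multiplicity sequence}
\[
\mu_\Delta(s)=\bigl(Y_\Delta(s)-Y_\Delta(s-1)\bigr)\cdot E_0\;,
\qquad s\geq1\;.
\]
By minimality $Y_\Delta(s)\leq Y_\Delta(s-1)+Y_\Delta(1)$, so
$\mu_\Delta(s)\leq\mu_\Delta(1)$. We say that $\Delta$ \textit{drops}
at $s$ if the inequality is strict, and that it drops by
$\mu_\Delta(1)-\mu_\Delta(s)$. The next lemma takes the place of
\cite[Table 5]{st}.

\begin{lemma}\label{seq}
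If $\Delta=\tA_{N-1}$, with $E_0$ attached to the $k$-th vertex and
$k\leq N/2$, then
\[
\mu_\Delta(s)=\min\bigl(k,\operatorname{dist}(sk,N\mathbb Z)\bigr)\;.
\]
A configuration of type $\tD$ or $\tE$ drops by at least two at some
$s\in\{2,3,4\}$.
\end{lemma}

\begin{proof}
For type $\tA$ write $sk+r=qN$ with $0\leq r<N$. By \eqref{typeA},
$Y_\Delta(s)\cdot E_0=(s-q)k+\min(k,r)$. If $r+k<N$, passing to $s-1$
replaces $(q,r)$ by $(q,r+k)$, and $\mu_\Delta(s)=\min(k,r)$.
Otherwise $N-r\leq k\leq r$, the pair becomes $(q-1,r+k-N)$, and
$\mu_\Delta(s)=N-r$. In both cases $\mu_\Delta(s)=\min(k,r,N-r)$.

For the other types let $\omega$ be the weight of the vertex meeting
$E_0$. It is minuscule and non-zero, so its order $\alpha$ in $P/Q$
satisfies $2\leq\alpha\leq|P/Q|\leq4$. We have
$Y_\Delta(\alpha-1)=\alpha\omega=Y_\Delta(\alpha)$, so
$\mu_\Delta(\alpha)=0$. On the other hand
$Y_\Delta(1)=\omega+\lambda$ with $\lambda\neq0$, so
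$\mu_\Delta(1)>\omega\cdot E_0=-\omega^2$. The last number is $1$ or
$n/4$ for $\tD_n$, $4/3$ for $\tE_6$ and $3/2$ for $\tE_7$ \cite{bo}.
Thus $\mu_\Delta(1)\geq2$.
\end{proof}

A \textit{computation sequence} starts with a vertex and passes from a
cycle $C$ to $C+E_i$, for some $E_i$ with $C\cdot E_i>0$. Laufer
\cite{la} proved that every such sequence ends with $Z$, and that on a
rational graph $C\cdot E_i=1$ at each step. The following consequence
comes from R\"ohr's way of ordering the steps, see
\cite[Section 5]{st}.

\begin{lemma}\label{drop}
For $2\leq s<z_0$ exactly one configuration drops at $s$, and it drops
by one.
\end{lemma}

\begin{proof}
Start a computation sequence with $E_0$, and add $E_0$ only when no
other vertex is available. For $1\leq s<z_0$ let $D$ be the last term
with coefficient $s$ at $E_0$, and put
$Z^{(s)}=sE_0+\sum_\Delta Y_\Delta(s)$. Then $D\geq Z^{(s)}$ by
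Proposition \ref{mult}. Conversely, all terms up to $D$ are at most
$Z^{(s)}$. Indeed, if $C\leq Z^{(s)}$ and $C\cdot E_i>0$ with
$i\neq0$, then $(Z^{(s)}-C)\cdot E_i<0$, so $C+E_i\leq Z^{(s)}$.
Hence $D=Z^{(s)}$ and $Z^{(s)}\cdot E_0=1$. This gives
$\sum_\Delta\mu_\Delta(1)=b_0+1$ and, on taking differences,
$\sum_\Delta\mu_\Delta(s)=b_0$ for $2\leq s<z_0$.
\end{proof}

\begin{prop}[{\cite[Proposition 6.6]{st}}]
The multiplicity $z_0$ of $E_0$ in the fundamental cycle is at most
six.
\end{prop}

\begin{proof}
Suppose that $z_0\geq7$. Then Lemma \ref{drop} applies for
$2\leq s\leq6$, and by Lemma \ref{seq} all configurations are of type
$\tA$. Such a configuration first drops at the least $s$ with
$sk>N-k$, and there $\mu_\Delta(s)=N-sk$. If $s\leq3$, this must equal
$k-1$. Then $N=(s+1)k-1$ and $\mu_\Delta(s+1)=1$, so $k\leq2$.

The configuration dropping at $2$ therefore has $(k,N)=(1,2)$ or
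$(2,5)$. In the second case it would drop by two at $5$. So it is
$\tA_1$, which drops exactly at the even numbers. The configuration
dropping at $3$ is a different one and cannot drop at $2$ or $4$, so
it has $(k,N)=(1,3)$. Both drop at $6$, a contradiction.
\end{proof}

\end{document}
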